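\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
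\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Homotopy type of spaces of surface group representations in connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spaces of flat connections over a closed surface of genus $g$, for an arbitrary connected Lie group $G$. We show that dividing $G$ by its solvable radical does not change their homotopy type, in a range given by the distance to the Milnor--Wood bound. We then determine all Lie algebras for which the connectivity theorem of Atiyah and Bott holds: the spaces of flat connections are $(2g-C)$-connected, for all groups with the given Lie algebra and all admissible bundles, if and only if the simply-connected group is linear. In contrast, in any fixed genus, including the case of commuting pairs, every real algebraic set occurs as a factor of a space of representations in a nilpotent Lie group.
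\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g$ with fundamental group $\pi$, and let $G$ be a connected Lie group. A basic problem about $\Hom(\pi,G)$ is to decide how much of its topology is seen by the map
\begin{equation}\label{forget}
\Hom(\pi,G)\to\Map_*(\Sigma,BG)
\end{equation}
that forgets the flat structure. For compact semisimple $G$, the work of M. Atiyah and R. Bott \cite{AB} shows that the connectivity of (\ref{forget}) grows linearly with $g$ (see \cite[Section 2.1]{CGK}). For non-compact groups the picture is mixed. The map is bijective on $\pi_0$ for complex semisimple groups \cite{Li}, and for $\SL_m(\HH)$ and $\Sp(p,q)$ \cite{GO1,GO2}. Some higher homotopy groups are known for $\mathrm{GL}_m(\C)$ and $\mathrm{U}(p,q)$ \cite{BGG}. On the other hand, (\ref{forget}) is not surjective on $\pi_0$ for $\mathrm{PSL}_2(\R)$, and it is not injective for $\SL_3(\R)$ \cite{Goldman88,Hitchin}.

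Much less is known when $G$ is not reductive, since neither Yang--Mills theory nor Higgs bundles apply. W. Goldman \cite{Goldman81} found that for the reduced Heisenberg group there are infinitely many components. O. Antol\'in Camarena and B. Villarreal \cite{AV} studied the analogue of (\ref{forget}) for tori and connected nilpotent groups. For reduced Heisenberg and unitriangular groups they identified each component, up to homotopy, with the product of a torus and a Stiefel manifold, so that the forgetful map becomes an equivalence as the dimension of the group grows. In this paper we fix an arbitrary connected Lie group and let the genus grow instead. Unless we say otherwise, $g\geq2$.

Regard $\pi_1(G)$ as a central subgroup of the universal cover $\tilde G$. The components of $\Map_*(\Sigma,BG)$ are indexed by $\pi_1(G)$, and a homomorphism $\rho$ lands in the one given by its obstruction class $o(\rho)$. This class is a product of commutators in $\tilde G$, so we call $c\in\pi_1(G)$ \emph{admissible} if $c\in[\tilde G,\tilde G]$. We write $\Hom(\pi,G)_c=o^{-1}(c)$, and we let $\A(G,c)$ be the homotopy fiber of
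\[\Hom(\pi,G)_c\to\Map_*(\Sigma,BG)_c\,.\]
Up to weak equivalence, $\A(G,c)$ is the space of flat connections on the bundle of class $c$.

Let $R\subset G$ be the solvable radical. Each simple factor of Hermitian type of $G/R$ has a Toledo invariant $T_i(c)$, which we normalize so that the Milnor--Wood inequality reads $|T_i(c)|\leq g-1$. We put
\[\delta(g,c)=\begin{cases}g-1-\max_i|T_i(c)|&\text{if $G/R$ has a factor of Hermitian type,}\\ 2g-2&\text{otherwise.}\end{cases}\]
Our first result says that, in a range, the radical is invisible.

\begin{theorem}\label{thm:radical}
Let $G$ be a connected Lie group of dimension $n$. Let $c\in\pi_1(G)$ be admissible, with image $\bar c\in\pi_1(G/R)$. Then
\[\A(G,c)\to\A(G/R,\bar c)\]
is $k$-connected for every integer $k\leq\delta(g,c)-2n-1$. If $\delta(g,c)\geq2n+2$, then
\[\pi_0(\Hom(\pi,G)_c)\to\pi_0(\Hom(\pi,G/R)_{\bar c})\]
is a bijection.
\end{theorem}

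\noindent The group is not assumed to be algebraic or linear. The conclusion is false at the Milnor--Wood bound (Example \ref{ex:Jacobi}). Our second result identifies the exact extent of the theorem of Atiyah and Bott.

\begin{theorem}\label{thm:linear}
For a finite dimensional real Lie algebra $\fg$ the following are equivalent.
\begin{enumerate}
\item[(a)] The simply-connected Lie group with Lie algebra $\fg$ is linear, that is, it has a faithful finite dimensional representation.
\item[(b)] There is a constant $C$ such that $\A(G,c)$ is $(2g-C)$-connected, for every genus $g$, every connected $G$ with Lie algebra $\fg$ and every admissible $c$.
\item[(c)] For all sufficiently large $g$ and every connected $G$ with Lie algebra $\fg$, the obstruction class is a bijection from $\pi_0(\Hom(\pi,G))$ onto the set of admissible classes.
\end{enumerate}
\end{theorem}

\noindent Condition (a) holds for all solvable groups, all amenable groups and all complex groups. It also holds for $\mathrm{SO}_0(m,1)$ with $m\geq3$ and for the Poincar\'e group. The slope 2 in (b) cannot be improved (Example \ref{ex:Heis}); we have not tried to optimize $C$. As a consequence we obtain the stable homotopy groups, and a version for surfaces of the theorem of A. Pettet and J. Souto on commuting tuples \cite{PS}.

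\begin{corollary}\label{cor}
Let $G$ be a connected Lie group with linear universal cover, and $K\subset G$ a maximal compact subgroup. There is a constant $C$ such that for every admissible $c$
\[\pi_i(\Hom(\pi,G)_c)\cong\pi_i(G)^{2g}\oplus\pi_{i+1}(G)\,,\qquad 1\leq i\leq 2g-C\,.\]
If all admissible classes have finite order, then $\Hom(\pi,K)\hookrightarrow\Hom(\pi,G)$ is $(2g-C)$-connected. Otherwise, for large $g$, it misses infinitely many components.
\end{corollary}

We prove Theorem \ref{thm:radical} by solving the equation $\prod[a_i,b_i]=c$ directly, in families. A dilation of the radical turns this global problem into a local one, at points where the equation is singular. There we correct approximate solutions using second derivatives (Proposition \ref{prop:correction}). This is a parametric form of the second order open mapping theorems of control theory, and the principle that a quadratic map of large index has simple topology is due to A. Agrachev; see \cite{Agrachev} and \cite[Chapter 20]{AS}. We estimate the index with Meyer's signature formula. That idea comes from the work of I. Kim and P. Pansu \cite{KP1,KP2} on local flexibility of surface groups, where the special role of maximal representations was also found.

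For Theorem \ref{thm:linear} it then remains to treat simple groups. We do this by a dimension count for Higgs bundles, based on a version for real groups of C. Simpson's filtration \cite{SimpsonIDM}. The necessity of (a) rests on the Milnor--Wood inequality and on the higher Teichm\"uller components constructed in \cite{Hitchin,BCGGO}.

In the last section we return to small genus. We give a connectivity estimate for commuting pairs in nilpotent groups, and we show that no description like the one in \cite{AV} can hold for all nilpotent groups (Proposition \ref{prop:universal}).

\section{Products of commutators in Lie groups}

Recall that a map $p\colon X\to Y$ is $k$-connected if it has the following property for $0\leq j\leq k$. Given $f\colon S^{j-1}\to X$ and an extension $\bar f\colon D^j\to Y$ of $pf$, there is an extension $f'\colon D^j\to X$ of $f$ such that $pf'\simeq\bar f$ relative to the boundary.

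\subsection{The forgetful map}

Let $\mu\colon\tilde G^{2g}\to\tilde G$ be given by $\mu(a_1,b_1,\dots,a_g,b_g)=\prod[a_i,b_i]$.

\begin{lemma}\label{lem:fiber}
We have $\Hom(\pi,G)_c=\mu^{-1}(c)/\pi_1(G)^{2g}$. The homotopy fiber $\mathrm{hofib}_c(\mu)$ is simply-connected, and $\A(G,c)$ is the homotopy fiber of the inclusion $\mu^{-1}(c)\to\mathrm{hofib}_c(\mu)$.
\end{lemma}
\begin{proof}
The first statement is the definition of $o$. The usual cell structure of $\Sigma$ identifies $\Map_*(\Sigma,BG)$ with the homotopy fiber of the product of commutators $G^{2g}\to G$, and (\ref{forget}) with the inclusion of the actual fiber. Pulling back the covering $\tilde G^{2g}\to G^{2g}$ over the component $c$ gives $\mu^{-1}(c)\to\mathrm{hofib}_c(\mu)$, which therefore has the same homotopy fiber. Finally, $\mathrm{hofib}_c(\mu)$ is simply-connected because $\tilde G$ is 2-connected.
\end{proof}

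In particular $\A(G,c)$ depends only on $\tilde G$ and the central element $c$, and it takes products of groups to products of spaces. The fibers of $\mu$ are closed real analytic sets, hence neighborhood retracts. So two sufficiently close maps from a disk to a fiber, which agree on the boundary, are homotopic relative to the boundary.

\subsection{Correcting approximate solutions in families}

\begin{lemma}\label{lem:negative}
Let $X$ be a smooth $j$-manifold, possibly with boundary. Let $q_x$, $x\in X$, be a continuous family of quadratic forms on $\R^N$, each with at least $j+1$ negative eigenvalues. Then there is a continuous family of unit vectors $u(x)$ with $q_x(u(x))<0$.
\end{lemma}
\begin{proof}
Replacing $q$ by a slightly larger family, we may assume that it is smooth. Choose a smooth function $\phi$ that is positive on $(-\infty,0)$ and zero elsewhere. The symmetric matrix $\phi(q_x)$ depends smoothly on $x$, and its image is the sum of the negative eigenspaces of $q_x$. Its rank is at least $j+1$, so $\{(x,w):\phi(q_x)w=0\}$ is contained in countably many submanifolds of dimension less than $N$. Hence some $w\in\R^N$ lies outside the projection of this set. Now normalize $\phi(q_x)w$.
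\end{proof}

\begin{defi}
A smooth map $F\colon M\to\R^d$ has \emph{index at least $m$} at $v\in M$ if, for every non-zero linear form $\xi$ such that $v$ is a critical point of $\xi\circ F$, the Hessian of $\xi\circ F$ at $v$ has at least $m$ negative eigenvalues.
\end{defi}

In the next statement $M$ is a complete Riemannian manifold with trivial tangent bundle, $S\subset M$ is compact, and $F_\varepsilon(v)\in\R^d$ is a smooth function of $(\varepsilon,v)$ defined near $\{0\}\times S\subset\R\times M$.

\begin{proposition}\label{prop:correction}
Suppose that at every point of $S$ the map $F_0$ vanishes and has index at least $m$. Let $j\leq m-d-1$. For every $\eta>0$ there is $\eta'>0$ with the following property. If $\varepsilon\colon D^j\to(-\eta',\eta')$ and $v\colon D^j\to M$ are continuous, and $v$ stays within distance $\eta'$ of $S$, then there is a continuous $v'\colon D^j\to M$ such that
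\[F_{\varepsilon(x)}(v'(x))=0\quad\text{and}\quad\mathrm{dist}(v(x),v'(x))<\eta\]
for all $x$, and $v'(x)=v(x)$ whenever $F_{\varepsilon(x)}(v(x))=0$.
\end{proposition}
\begin{proof}
Write
\[F_\varepsilon(\exp_vw)=F_\varepsilon(v)+Aw+B(w)+O(|w|^3)\,,\]
where the linear map $A$ and the quadratic map $B$ depend on $(\varepsilon,v)$. Since $S\times S^{d-1}$ is compact, there are $b\in(0,1)$ and a compact neighborhood $U$ of $\{0\}\times S$ with the following property. For every $(\varepsilon,v)\in U$ and every unit vector $\xi\in\R^d$, either $|A^*\xi|>2b$, or the form $\langle\xi,B(u)\rangle+b|u|^2$ has at least $m$ negative eigenvalues. All implied constants below depend only on $F$ and $U$.

We describe one step of an iteration. Assume that $(\varepsilon,v)$ takes values in $U$, and put $e(x)=F_{\varepsilon(x)}(v(x))$. On the open set $X=\{e\neq0\}$ let $\xi=e/|e|$ and $\lambda=(\kappa|e|)^{1/2}$, for a small constant $\kappa>0$. On the open subset of $X$ where $|A^*\xi|<2b$, consider
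\[q_x(u)=\langle\xi,B(u)\rangle+b|u|^2+\lambda^{-4}|Au|^2\,.\]
Restricting to $\ker A$, we see that $q_x$ has at least $m-d\geq j+1$ negative eigenvalues. Lemma \ref{lem:negative} gives unit vectors $u(x)$ with $q_x(u)<0$. Thus $\langle\xi,B(u)\rangle<-b$ and $|Au|=O(\lambda^2)$. Multiply $u$ by a cut-off function that is $1$ where $|A^*\xi|\leq b$ and $0$ where $|A^*\xi|\geq3b/2$, and extend it by zero to $X$. With $w=\lambda u-\lambda^2A^*\xi$ we obtain
\[F_\varepsilon(\exp_vw)=|e|(\xi+\kappa y)+O(|e|^{3/2})\,,\qquad y=B(u)-AA^*\xi\,.\]
The vector $y$ is bounded, and $\langle\xi,y\rangle\leq-b^2$ on all of $X$. Fix $\kappa$ so small that $|\xi+\kappa y|\leq1-\kappa b^2/2$. If $\sup|e|$ is small enough, then
\[|F_\varepsilon(\exp_vw)|\leq(1-\kappa b^2/4)|e|\quad\text{and}\quad|w|=O(|e|^{1/2})\,.\]
By the second estimate, $w$ extends continuously by zero to $D^j$.

Replace $v$ by $\exp_vw$ and repeat. The errors decrease geometrically, so the total displacement is $O(\sup|e|^{1/2})$, where $e$ is the initial error. For small $\eta'$ the iteration therefore stays in $U$ and converges uniformly to the required map.
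\end{proof}

\subsection{Toledo invariants}

We write complexified Cartan decompositions as $\fk\oplus\fp$, with Cartan involution $\theta$. A non-compact simple real Lie algebra $\fl$ is of \emph{Hermitian type} if $\fk$ has non-zero center. The center is then one dimensional, and it acts by opposite scalars on the two summands of $\fp=\fp^+\oplus\fp^-$. Let $\gamma_1,\dots,\gamma_\ell$ be Harish-Chandra's strongly orthogonal roots in $\fp^+$, and put $h_\fl=\sum\gamma_i^\vee\in\fk$. This is the neutral element of an $\mathfrak{sl}_2$-triple $(e,h_\fl,f)$ with $e\in\fp^+$ and $f\in\fp^-$. We use the standard fact that the neutral element of any triple with $e\in\fp^+$ and $f\in\fp^-$ is conjugate, under the complex group of $\fk$, to a partial sum of the $\gamma_i^\vee$.

A bundle over $\Sigma$ for the adjoint group of $\fl$ reduces to a maximal compact subgroup. So it has an associated vector bundle with fiber $\fp^+$, and its Toledo invariant is
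\[T=\deg(\fp^+)/\tr(h_\fl|\fp^+)\,.\]
The Milnor--Wood inequality states that $|T|\leq g-1$ for flat bundles (see \cite{BIW}). By projecting to the simple factors, we define $T_i(c)$ and $\delta(g,c)$ for every central $c\in\tilde G$.

Let $H$ be a connected linear Lie group with reductive Lie algebra, and let $h_i$ be the elements just defined for its simple factors of Hermitian type. We call the convex hull of the points $\sum\pm h_i$ the \emph{cube} of $H$. For $\rho\colon\pi\to H$, the point
\[y_\rho=\frac1{g-1}\sum_iT_i(\rho)h_i\]
lies in the cube.

\begin{lemma}\label{lem:cube}
For every complex representation $U$ of a maximal compact subgroup of $H$, the vector bundle associated to $\rho$ has degree $(g-1)\tr(y_\rho|U)$. Every vertex of the cube is of the form $y_\rho$.
\end{lemma}
\begin{proof}
Both numbers depend linearly on the character $\tr(\,\cdot\,|U)$ of $\fk$. This character is a linear combination of the $\tr(\,\cdot\,|\fp_i^+)$ and a character of the whole Lie algebra of $H$. For the former the equality is the definition of $T_i$. For the latter both numbers vanish, the degree because the bundle is flat. A vertex is the neutral element of a triple that defines a homomorphism $\SL_2(\R)\to H$, and we compose this homomorphism with a Fuchsian representation.
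\end{proof}

\subsection{The index of a product of commutators}

Let $W$ be a real representation of $\pi$ with an invariant alternating form $\omega$. The cup product defines a symmetric form on $H^1(\pi;W)$. We let $\ind(W)$ be the smaller of its numbers of positive and negative eigenvalues. If $\omega$ is non-degenerate, the symmetric form is non-degenerate and its signature is $\pm4c_1(W)$, by Meyer's formula (\cite{Meyer}; see \cite[Section 10]{KP1}). Here $c_1(W)$ is the degree of the flat bundle for a compatible complex structure. We will use the following properties.
\begin{enumerate}
\item[(I1)] If $W'\subset W$ is a subrepresentation, then $\ind(W)\geq\ind(W')$.
\item[(I2)] $\ind(W)\geq\ind(W/\ker\omega)-\dim\ker\omega$.
\item[(I3)] If $W$ is symplectic of dimension $2r$, then $\ind(W)\geq(2g-2)r-2|c_1(W)|$.
\item[(I4)] If $W$ is symplectic and has an invariant isotropic subspace $I\neq0$, then $\ind(W)\geq2g-2-\dim W$.
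\end{enumerate}
Property (I1) is clear. For (I2), the cokernel of $H^1(W)\to H^1(W/\ker\omega)$ embeds in $H^2(\ker\omega)$. Property (I3) follows from $\dim H^1(W)\geq(2g-2)\dim W$. For (I4), the image of $H^1(I)$ in $H^1(W)$ is isotropic, of dimension at least $2g-2-\dim H^0(W/I)$.

\begin{lemma}\label{lem:simple}
Let $\fl$ be a simple real Lie algebra with connected adjoint group $L$, and let $\rho\colon\pi\to L$ fix a non-zero $\xi\in\fl^*$. Let $V=\fl/\fl_\xi$, with the symplectic form $\xi([\,\cdot\,,\cdot\,])$. Then either $V$ has a non-zero invariant isotropic subspace, or $\ind(V)\geq\delta(g,o(\rho))$.
\end{lemma}
\begin{proof}
Identify $\xi$ with an element of $\fl$ by the Killing form. Then $\ad\xi$ induces an element of $\mathfrak{sp}(V)$ that commutes with $\rho$. If it has an eigenvalue off the imaginary axis, its generalized eigenspaces with positive real part give an invariant isotropic subspace. If $\xi$ has non-zero nilpotent part $\xi_n$, then $(\ad\xi_n)^2\neq0$ by the Jacobson--Morozov theorem. So $\xi_n$ acts non-trivially on $V$, and the image of its last non-zero power is invariant and isotropic.

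Thus we may assume that $\xi\in\fk$. Its centralizer $H\subset L$ is connected and reductive, and contains the image of $\rho$. Decompose $\fl_\C=\fl_-\oplus\fl_0\oplus\fl_+$ by the sign of the eigenvalues of $\ad(i\xi)$, and write $\fl_\pm=\fk_\pm\oplus\fp_\pm$. Let $r=\dim_\C\fl_+$. The Killing form has opposite signs on the compact and non-compact parts of $\fl$. Hence $V$, with a compatible complex structure, is $\fk_+\oplus\fp_-$ or its dual. By Lemma \ref{lem:cube} and (I3),
\begin{equation}\label{indV}
\ind(V)\geq(2g-2)\bigl(r-|\psi(y_\rho)|\bigr)\,,\qquad\psi(y)=\tr(y|\fk_+)-\tr(y|\fp_+)\,.
\end{equation}

Let $h$ be a vertex of the cube of $H$, and $(e,h,f)$ the corresponding triple, with $e,f\in\fp\cap\fl_0$. The module $\fl_+$ is a sum of $\theta$-stable irreducible $\mathfrak{sl}_2$-modules, and in each of them the weight spaces lie alternately in $\fk$ and $\fp$. A summand of dimension $d$ contributes $0$ to $\psi(h)$ if $d$ is odd, and $\pm d$ if $d$ is even. So $\psi(h)$ is an integer and $|\psi(h)|\leq r$. If this inequality is strict at all vertices, then (\ref{indV}) gives $\ind(V)\geq2g-2$ and we are done.

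Suppose then that $\psi(h)=r$ at some vertex. In this case $H$ has a factor of Hermitian type, so $\fl$ is not complex and $\fl_\C$ is simple. All eigenvalues of $h$ on $\fl_+$ are odd, and therefore $[\fl_+,\fl_+]=0$. An abelian nilradical of a parabolic subalgebra is irreducible under the Levi factor. So a multiple $\zeta$ of $i\xi$ acts by $\pm1$ on $\fl_\pm$. We also have $\fl_0=[\fl_+,\fl_-]$, by simplicity.

We claim that the eigenvalues of $h$ on $\fl_+$ are $\pm1$. Write $h=\sum\pm\gamma^\vee$, for mutually orthogonal roots $\gamma$ of $\fl_0$, and let $w$ be the product of their reflections. If $\alpha$ is a root in $\fl_+$, so is $w\alpha$. Their sum is neither a root nor zero, hence
\[0\leq\frac{(\alpha,w\alpha)}{(\alpha,\alpha)}=1-\frac12\sum_\gamma\alpha(\gamma^\vee)\gamma(\alpha^\vee)\leq1-\frac12\sum_\gamma|\alpha(\gamma^\vee)|\,.\]
So $|\alpha(h)|\leq2$, and the claim follows because $\alpha(h)$ is odd.

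Since $\psi(h)=r$, the element $h$ acts by $1$ on $\fk_+$ and by $-1$ on $\fp_+$, and both spaces are non-zero. Then $Z=(\zeta-h)/2$ acts by $0$ on $\fk_\pm$ and by $\pm1$ on $\fp_\pm$. It also kills $\fk\cap\fl_0=[\fk_+,\fk_-]+[\fp_+,\fp_-]$. Thus $Z$ is central in $\fk$, and $\fl$ is of Hermitian type. Only one central element of $\fk$ acts by $1$ on $\fp_+$, so $h=\zeta-2Z$ is the only vertex where $\psi=r$.

Choose $\fp^+$ to be the $1$-eigenspace of $Z$; this affects only the sign of the Toledo invariant $T$ of $\rho$ in $L$. All eigenvalues of $-h=2Z-\zeta$ on $\fp^+$ are positive. Hence $f\in\fp^+$ and $e\in\fp^-$, and $-h$ is conjugate to a partial sum of the strongly orthogonal coroots of $\fl$. A proper partial sum has the eigenvalue $0$ on $\fp^+$, so $-h$ is conjugate to $h_\fl$. Put $t(y)=\tr(y|\fp^+)/\tr(h_\fl|\fp^+)$. We have just shown that $t(h)=-1$. By Lemma \ref{lem:cube} we have $t(y_\rho)=T/(g-1)$, and $|t|\leq1$ at all vertices by the Milnor--Wood inequality. It follows that
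\[r-\psi\geq(1+t)/2\]
at every vertex, and therefore on the whole cube. Applying this at $\pm y_\rho$ and using (\ref{indV}), we get $\ind(V)\geq g-1-|T|$.
\end{proof}

\begin{proposition}\label{prop:index}
Let $G$ be a simply-connected Lie group of dimension $n$, and let $c\in[G,G]$ be central. In any chart of $[G,G]$ around $c$, the map $\mu\colon G^{2g}\to[G,G]$ has index at least $\delta(g,c)-n$ at every point of $\mu^{-1}(c)$.
\end{proposition}
\begin{proof}
A point of $\mu^{-1}(c)$ makes $\fg$ a representation of $\pi$. The derivatives of $\mu$ at this point are well known \cite{Goldman84}. The kernel of $d\mu$ is $Z^1(\pi;\fg)$, and $\xi\in\fg^*$ annihilates the image of $d\mu$ if and only if it is fixed by $\pi$. In that case the Hessian in the direction $\xi$, restricted to $Z^1(\pi;\fg)$, is a non-zero multiple of the cup product form of $\omega=\xi([\,\cdot\,,\cdot\,])$. Any linear form on $[\fg,\fg]$ extends to $\fg$. So we must show that $\ind(\fg)\geq\delta-n$ whenever $\xi$ is fixed and $\omega\neq0$, where $\delta=\delta(g,c)$.

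By (I1), (I2) and (I4), it suffices to find an ideal $W\subset\fg$ such that $V=W/\ker(\omega|_W)$ either has a non-zero $\pi$-invariant isotropic subspace, or satisfies $\ind(V)\geq\delta$. Let $\fa$ be minimal among the ideals of $\fg$ with $\omega(\fg,\fa)\neq0$. There are three cases.

1. If $\omega(\fa,\fa)=0$, take $W=\fg$. The image of $\fa$ in $V$ is non-zero, invariant and isotropic.

2. Suppose that $\omega(\fa,\fa)\neq0$ and $[\fa,\fa]\neq\fa$, and take $W=\fa$. By minimality $\xi([\fg,[\fa,\fa]])=0$, which says that $\omega|_\fa$ is $G$-invariant. Let $V'\subset V$ be an irreducible $G$-submodule. If it is isotropic we are done. Otherwise it is symplectic, of dimension $2r$ say, and the image $H$ of $G$ in $\Sp(V')$ has reductive Lie algebra. The Milnor--Wood inequality for $\Sp(V')$ is $|c_1|\leq(g-1)r$, and by Lemma \ref{lem:cube} it applies at every vertex of the cube of $H$. By linearity $|c_1(V')|\leq r\max_i|T_i(c)|$, where an empty maximum is zero. Now (I1) and (I3) give $\ind(V)\geq\delta$.

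3. Suppose that $\fa=[\fa,\fa]$, and take $W=\fa$. The radical $\fb$ of $\fa$ is an ideal of $\fg$ properly contained in $\fa$, so $\xi([\fg,\fb])=0$. Since $\fa$ is perfect we have $\fb=[\fa,\fb]$, and thus $\xi(\fb)=0$. By minimality $\fa/\fb$ is simple. It is one of the simple factors of the semisimple quotient of $\fg$, and Lemma \ref{lem:simple} applies.
\end{proof}

\section{Representations in Lie groups with a radical}

In this section $G$ is simply-connected of dimension $n$, and $c\in[G,G]$ is central. We write $\mu_G$ for its product of commutators, and we fix an integer $k\leq\delta(g,c)-2n-1$.

\subsection{Dilations of a nilpotent ideal}

\begin{proposition}\label{prop:dilation}
Let $\fn\subset\fg$ be a nilpotent ideal such that either $[\fg,\fn]=\fn$, or $\fn$ is a direct factor of $\fg$. Let $N=\exp\fn$ and $Q=G/N$, and let $\bar c$ be the image of $c$ in $Q$. Then $\mu_G^{-1}(c)\to\mu_Q^{-1}(\bar c)$ is $k$-connected.
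\end{proposition}
\begin{proof}
The subgroup $N$ is closed and $\exp\colon\fn\to N$ is a diffeomorphism. Choose a smooth section $s\colon Q\to G$ with $s(1)=1$. When $\fn$ is a direct factor, take the inclusion of the other factor. Identify $\fn\times Q$ with $G$ by $(x,q)\mapsto\exp(x)s(q)$. The product becomes
\[(x,q)(x',q')=\bigl(x*\Ad(s(q))x'*\beta(q,q'),\;qq'\bigr)\,,\]
where $*$ is the Baker--Campbell--Hausdorff product and $\beta$ is smooth.

Choose a decomposition $\fn=\bigoplus_{i\geq1}\fn_i$ such that the sums $\bigoplus_{i\geq l}\fn_i$ are the terms of the lower central series of $\fn$. Let $D_\varepsilon$ act by $\varepsilon^i$ on $\fn_i$ and trivially on $Q$. For $\varepsilon\neq0$, let $G_\varepsilon$ be the manifold $\fn\times Q$ with the product that makes $D_\varepsilon\colon G\to G_\varepsilon$ an isomorphism. The bracket of $\fn$ and the operators $\Ad(s(q))$ respect the lower central series, so only non-negative powers of $\varepsilon$ occur in this product. Moreover $D_0\beta=0$. Hence the family extends smoothly to $\varepsilon=0$, with
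\[G_0=\gr N\rtimes Q\,.\]

The commutator subgroup of $G_\varepsilon$ is a submanifold $Y$ that does not depend on $\varepsilon$, even at $\varepsilon=0$. If $\fn$ is a direct factor, then $Y=[\fn,\fn]\times[Q,Q]$. If $[\fg,\fn]=\fn$, then $Y=\fn\times[Q,Q]$; for $G_0$ this holds because $\fn/[\fn,\fn]$ has no $Q$-coinvariants and generates $\gr\fn$.

The point $c_\varepsilon=D_\varepsilon c\in Y$ is central in $G_\varepsilon$ for $\varepsilon\neq0$. By continuity $c_0=(0,\bar c)$ is central in $G_0$. The groups $G_0$ and $G$ have the same semisimple quotient, in which $c_0$ and $c$ have the same image. Hence $\delta(g,c_0)=\delta(g,c)$. Choose a chart $\chi$ of $Y$ around $c_0$ and put
\[F_\varepsilon=\chi\circ\mu_{G_\varepsilon}-\chi(c_\varepsilon)\,.\]
By Proposition \ref{prop:index} for $G_0$, the map $F_0$ has index at least $\delta(g,c)-n$ at all its zeros. Since $\dim Y\leq n$, Proposition \ref{prop:correction} applies to disks of dimension $j\leq k$ in $M=\fn^{2g}\times Q^{2g}$.

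Let $f\colon S^{j-1}\to\mu_G^{-1}(c)$, and let $\bar f\colon D^j\to\mu_Q^{-1}(\bar c)$ extend its projection. Extend the $\fn$-coordinates of $f$ over the disk in any way. This gives $\hat f\colon D^j\to M$, which extends $f$ and lifts $\bar f$. Since $\{0\}\times Q$ is a subgroup of $G_0$, the compact set $S=\{0\}\times\bar f(D^j)$ consists of zeros of $F_0$. As $\varepsilon\to0$, the maps $D_\varepsilon\hat f$ converge uniformly to $(0,\bar f)$, and on the boundary they solve $F_\varepsilon=0$ exactly.

For small $\varepsilon\neq0$ we can therefore correct $D_\varepsilon\hat f$, relative to the boundary, to a nearby map $v'\colon D^j\to\mu_{G_\varepsilon}^{-1}(c_\varepsilon)$. Then $f'=D_\varepsilon^{-1}v'$ extends $f$ and takes values in $\mu_G^{-1}(c)$. The map $D_\varepsilon^{-1}$ does not change the $Q$-coordinates, so the projection of $f'$ is as close to $\bar f$ as we wish. It is thus homotopic to $\bar f$ in $\mu_Q^{-1}(\bar c)$, relative to the boundary.
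\end{proof}

\subsection{Reduction to the semisimple quotient}

Two applications of Proposition \ref{prop:dilation} remove the whole radical.

\begin{lemma}\label{lem:twostep}
Let $\fg=\fr\rtimes\fl$ be a Levi decomposition. There is a nilpotent ideal $\fn\subset\fr$ of $\fg$ such that $[\fg,\fn]=\fn$, the algebra $\fr/\fn$ is nilpotent, and $\fg/\fn=(\fr/\fn)\times\fl$.
\end{lemma}
\begin{proof}
Let $\fg^\infty$ be the stable term of the lower central series, and put $\fn=\fr\cap\fg^\infty$. This ideal is contained in $\fr\cap[\fg,\fg]$, so it is nilpotent. Since $\fl\subset\fg^\infty$, we have $\fg^\infty=\fn+\fl$. Hence $\fr/\fn\cong\fg/\fg^\infty$ is nilpotent, and $[\fl,\fr]\subset\fn$, which gives the product decomposition. By complete reducibility $[\fl,\fr]=[\fl,[\fl,\fr]]\subset[\fg,\fn]$. Therefore $\fn+\fl=[\fg,\fg^\infty]=[\fg,\fn]+\fl$, and $[\fg,\fn]=\fn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radical}]
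Let $\tilde L$ be the universal cover of $G/R$. Apply Proposition \ref{prop:dilation} to $\tilde G$ and the ideal $\fn$ of Lemma \ref{lem:twostep}, and then to the quotient and its direct factor $\fr/\fn$. We obtain that $\mu_{\tilde G}^{-1}(c)\to\mu_{\tilde L}^{-1}(\bar c)$ is $k$-connected. The homomorphism $\tilde G\to\tilde L$ is a homotopy equivalence, so it induces an equivalence between the homotopy fibers of $\mu_{\tilde G}$ and $\mu_{\tilde L}$. The first statement now follows from Lemma \ref{lem:fiber}.

If we can take $k=1$, the map of fibers is bijective on $\pi_0$. It is equivariant with respect to the surjection $\pi_1(G)^{2g}\to\pi_1(G/R)^{2g}$, and passing to orbits gives the second statement.
\end{proof}

\section{Lie groups with a linear universal cover}

A simply-connected Lie group is linear if and only if its Levi subgroup is linear \cite[Chapter XVIII]{Hochschild}. By the classification (see \cite[Appendix C]{Knapp}), the simple real Lie algebras whose simply-connected group is linear are the compact ones, the complex ones, and
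\begin{equation}\label{list}
\mathfrak{so}(m,1)\ \ (m\geq4),\qquad\mathfrak{sl}_m(\HH),\qquad\mathfrak{sp}(p,q),\qquad\mathfrak e_{6(-26)},\qquad\mathfrak f_{4(-20)}\,.
\end{equation}
Until Subsection \ref{sec:proof2}, $\fl$ is a compact or complex simple algebra or one of (\ref{list}), and $n=\dim_\R\fl$. We let $L$ be its connected adjoint group and $K\subset L$ a maximal compact subgroup, and we fix $c\in\pi_1(L)$. The letter $C$ stands for constants that depend only on $\fl$. We call a map \emph{highly connected} if it is $(2g-C)$-connected.

Since $\fl$ is not of Hermitian type, $\fk$ is semisimple and $\fp$ is zero or irreducible. We need one further property.

\begin{lemma}\label{lem:weights}
Every weight of $\fp$ lies in the convex hull of the roots of $\fk$.
\end{lemma}
\begin{proof}
For complex $\fl$ we have $\fp\cong\fk$. For $\mathfrak{sl}_m(\HH)$ and $\mathfrak e_{6(-26)}$ the non-zero weights are the short roots of $C_m$ and of $F_4$. In the other cases each non-zero weight is the midpoint of two roots. These weights are $\pm e_i$ for $\mathfrak{so}(m,1)$, $\pm e_i\pm e_j'$ for $\mathfrak{sp}(p,q)$, and the spin weights $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ of $B_4$ for $\mathfrak f_{4(-20)}$.
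\end{proof}

\subsection{Full representations}

Let $H$ be $L$ or $K$. A tuple in $H^{2g}$, or a homomorphism $\pi\to H$, is \emph{full} if it generates the same associative subalgebra of $\End(\fl_\C)$ as $H$ does.

\begin{lemma}\label{lem:full}
The tuples that are not full form a closed semialgebraic subset of $H^{2g}$ of codimension at least $2g-n^2$. The inclusion of the set $X^\circ$ of full homomorphisms in $X=\Hom(\pi,L)_c$ is highly connected.
\end{lemma}
\begin{proof}
Let $A_i$ be the unital algebra generated by the first $i$ entries. We have $A_i=A_{i-1}$ for all but at most $n^2$ indices. If the tuple is not full, then at each index with $A_i=A_{i-1}$ the entry lies in $H\cap A_{i-1}$, which has positive codimension in $H$. This proves the first statement.

Near $X$, write the equation $\mu=c$ as $F=0$, with $F$ taking values in $\R^n$. Let $X'\subset X$ be the manifold where $dF$ is surjective. It contains $X^\circ$, and $X^\circ\subset X'$ is highly connected by the first statement and general position.

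To compare $X'$ with $X$, trivialize the tangent bundle of $L^{2g}$ and consider
\[\hat F_\varepsilon(v,w_1,\dots,w_n)=\bigl(F(v),\;dF_vw_1-\varepsilon e_1,\;\dots,\;dF_vw_n-\varepsilon e_n\bigr)\,,\]
where $e_1,\dots,e_n$ is a basis of $\R^n$. Let $v\in X$, and suppose that a non-zero form $(\xi_0,\dots,\xi_n)$ annihilates $d\hat F_0$ at $(v,0)$. Then $v$ is a critical point of each $\xi_i\circ F$, with Hessian $H_i$ say. The Hessian of $\hat F_0$ in this direction is $H_0(u,u)+2\sum_{i\geq1}H_i(u,w_i)$. If $\xi_0\neq0$, restrict it to $w=0$. Otherwise choose $i$ with $\xi_i\neq0$, and restrict it to $w_i=u$ with the other $w_l$ zero. By Proposition \ref{prop:index}, $\hat F_0$ has index at least $2g-2-n$ along $X\times\{0\}$.

Let $f\colon(D^j,S^{j-1})\to(X,X')$, with $j\leq2g-C$. Apply Proposition \ref{prop:correction} to $(f,0)$, with a small function $\varepsilon$ that vanishes exactly on the boundary. We get a map $f'\colon D^j\to X$ close to $f$ and equal to it on the boundary. At interior points the image of $dF$ contains all the $\varepsilon e_i$. So $f'$ takes values in $X'$.
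\end{proof}

\subsection{Higgs bundles}

Fix a complex structure on $\Sigma$, with canonical bundle $\Omega$. An \emph{$L$-Higgs bundle} is a holomorphic $K_\C$-bundle $E$ together with a section $\Phi$ of $E(\fp)\otimes\Omega$. We call it \emph{good} if the adjoint Higgs bundle $(E(\fl_\C),\ad\Phi)$ is semistable, and its only invariant subbundles of degree zero are those given by ideals of $\fl_\C$. This is an open condition. Deformations are governed by the complex
\[\mathcal C=\bigl[E(\fk)\xrightarrow{\ \ad\Phi\ }E(\fp)\otimes\Omega\bigr]\,.\]
A good pair has no automorphisms, and $\ad\Phi$ kills no non-zero section of $E(\fl_\C)$. So $\HH^0(\mathcal C)=0$, and $\HH^2(\mathcal C)=0$ by Serre duality. The moduli space $\M$ of good pairs of class $c$ is therefore smooth, of complex dimension $(g-1)n$, with tangent spaces $\HH^1(\mathcal C)$.

The non-abelian Hodge correspondence \cite{Corlette,GGM,SimpsonHBLS} is a homeomorphism between the moduli spaces of reductive representations and of polystable $L$-Higgs bundles. It matches invariant subspaces of $\fl_\C$ with invariant subbundles of degree zero. So it restricts to a homeomorphism
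\begin{equation}\label{NAH}
X^\circ/L\cong\M\,.
\end{equation}
The bundle $E$ is obtained by reducing the flat bundle to $K$ with the harmonic metric. Hence (\ref{NAH}) commutes, up to homotopy, with the classifying maps to $\Map(\Sigma,BL)\simeq\Map(\Sigma,BK_\C)$.

Fix a maximal torus of $K_\C$, and let $\ft$ be the real span of its cocharacters. An element $s\in\ft$ grades $\fl_\C$, $\fk$ and $\fp$ by its eigenvalues. It defines a parabolic subgroup $P_s\subset K_\C$ with Lie algebra $\fk_{\geq0}$, and a Levi factor $K_s$ with Lie algebra $\fk_0$. For a reduction $E_\sigma$ of $E$ to $P_s$, put
\[\deg(\sigma,s)=\int_\R\deg E_\sigma(\fl_{\geq a})\,da\,.\]
If $\sigma$ comes from a Borel reduction of multidegree $d\in\ft$, this number is the Killing pairing of $d$ and $s$. We call $(\sigma,s)$ \emph{transverse} if $\Phi$ takes values in $E_\sigma(\fp_{\geq-1})$. In that case the \emph{graded pair} consists of the induced $K_s$-bundle $E_0$ and the induced section $\Phi_0$ of $E_0(\fp_{-1})\otimes\Omega$. The next lemma is the analogue for real groups of \cite[Theorem 2.5]{SimpsonIDM}.

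\begin{lemma}\label{lem:filtration}
There is a finite set of non-zero elements $s\in\ft$ with the following property. Every good pair whose bundle $E$ is not semistable has a transverse reduction $(\sigma,s)$, with $s$ in this set, such that $(E_0(\fl_\C),\ad\Phi_0)$ is semistable.
\end{lemma}
\begin{proof}
We first show that the degree attains a maximum among transverse reductions. Every parabolic reduction over a curve refines to a Borel reduction, so we may take $\sigma$ to be a Borel reduction and $s$ to be dominant. For fixed $\sigma$, transversality means that $\beta(s)\geq-1$ for all $\beta$ in a certain set of weights of $\fp$. Within the dominant chamber this defines one of finitely many rational polyhedra, none of which contains a line. If $s$ is in the recession cone, the subbundles $E_\sigma(\fl_{\geq a})$ are $\Phi$-invariant, and so $\deg(\sigma,s)\leq0$. Hence the linear function $\deg(\sigma,\cdot)$ attains its maximum at a vertex.

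There are finitely many possible vertices $s$. For each of them the values $\deg(\sigma,s)$ form a discrete set. It is bounded above, because the degrees of subbundles of $E(\fl_\C)$ are bounded above. So a maximizing pair $(\sigma,s)$ exists, with $s$ a vertex. Since $E$ is not semistable, some reduction has positive degree, and shrinking its element of $\ft$ makes it transverse. Thus the maximum is positive and $s\neq0$.

Suppose that $(E_0(\fl_\C),\ad\Phi_0)$ is not semistable. The part $\fq$ of non-negative slope in its Harder--Narasimhan filtration has positive degree. It is a bundle of parabolic subalgebras \cite{DP}, and $\Phi_0$ takes values in it. The automorphisms $\theta$ and $\exp(t\ad s)$ only rescale $\Phi_0$, so by uniqueness they preserve $\fq$. They generate a diagonalizable group, so each fiber of $\fq$ has a Levi factor stable under them. Let $s'$ be the central element of this Levi factor that is Killing dual to $\tr(\ad(\cdot)|\fq)$. Then $s'\in\fk_0$, and the fiber of $\fq$ is the sum of the eigenspaces of $s'$ with non-negative eigenvalue.

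After conjugating by $K_s$ we have $s'\in\ft$. The parabolic subalgebras of this kind form finitely many compact $K_s$-orbits, so the same $s'$ serves at all points of $\Sigma$. Thus $\fq$ defines a reduction of $E_0$ to the parabolic subgroup of $K_s$ given by $s'$. For small $\eta>0$ this refines $\sigma$ to a reduction to $P_{s+\eta s'}$. The refinement is transverse because $\Phi_0$ takes values in $\fq$. Its degree is $\deg(\sigma,s)+\eta\deg\fq$, which contradicts maximality.
\end{proof}

\begin{lemma}\label{lem:codim}
The pairs whose bundle $E$ is not semistable have complex codimension at least $g-1-n$ in $\M$.
\end{lemma}
\begin{proof}
Fix $s$ in the set of Lemma \ref{lem:filtration}. Good pairs with a transverse reduction to $P_s$ and semistable graded adjoint Higgs bundle form an algebraic stack, locally of finite type. Its deformations are governed by the subcomplex
\[\mathcal C'=\bigl[E_\sigma(\fk_{\geq0})\to E_\sigma(\fp_{\geq-1})\otimes\Omega\bigr]\subset\mathcal C\,.\]
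By generic smoothness, it suffices to show that the image of $\HH^1(\mathcal C')\to\HH^1(\mathcal C)$ always has codimension at least $g-1-n$.

Let $-a$ be the smallest eigenvalue of $s$ on $\fk$. We have $a>0$, because $\fk$ is semisimple. By Lemma \ref{lem:weights}, all eigenvalues of $s$ on $\fp$ are at least $-a$. Therefore $\Phi_0$ kills $E_0(\fk_{-a})$, and by semistability this bundle has degree at most zero. By Riemann--Roch, $h^1(E_0(\fk_{-a}))\geq g-1$.

Let $\mathcal C''$ be the kernel of the quotient map $\mathcal C\to[E_0(\fk_{-a})\to0]$. It contains $\mathcal C'$. Again by Lemma \ref{lem:weights}, $\mathcal C''$ has a filtration whose graded pieces are the complexes
\[\bigl[E_0(\fk_b)\to E_0(\fp_{b-1})\otimes\Omega\bigr]\,,\qquad b>-a\,.\]
Their sum is a direct summand of $[E_0(\fl_\C)\to E_0(\fl_\C)\otimes\Omega]$. The group $\HH^2$ of the latter complex is dual to the space of sections killed by $\ad\Phi_0$. For a semistable Higgs bundle of degree zero and rank $n$, this space has dimension at most $n$. Hence $\dim\HH^2(\mathcal C'')\leq n$.

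It follows that $\HH^1(\mathcal C)\to H^1(E_0(\fk_{-a}))$ has rank at least $g-1-n$. Its kernel contains the image of $\HH^1(\mathcal C')$.
\end{proof}

\begin{proposition}\label{prop:simple}
The space $\A(L,c)$ is $(2g-C)$-connected.
\end{proposition}
\begin{proof}
Let $\B$ be the stack of $K_\C$-bundles of class $c$. It is smooth of dimension $(g-1)\dim\fk$, and it has the homotopy type of $\Map(\Sigma,BK)_c$ \cite{AB}. The complement of a closed substack of complex codimension $d$ in a smooth stack is included by a $(2d-1)$-connected map.

Let $\B^\circ\subset\B$ consist of the stable bundles whose holonomy $\pi\to K$, in the sense of Ramanathan's theorem \cite{Ramanathan}, is full. This condition is Zariski open, as it says that $h^0(\End E(\fl_\C))$ equals $\dim\End_K(\fl_\C)$. We claim that $\B\setminus\B^\circ$ has codimension at least $g-C$. A bundle that is not stable reduces to a proper parabolic subgroup $P$ with adjoint bundle of non-negative degree. By Riemann--Roch, such $P$-bundles form stacks of dimension at most $(g-1)\dim P$. Among stable bundles, the claim follows from Ramanathan's theorem and the first statement of Lemma \ref{lem:full}. So $\B^\circ\subset\B$ is highly connected.

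Let $\M^\circ\subset\M$ be the preimage of $\B^\circ$. If $E\in\B^\circ$, the subbundles of degree zero of the polystable bundle $E(\fl_\C)$ are given by the $K$-submodules $W\subset\fl_\C$. The set $\{x\in\fp:[x,W]\subset W\}$ is a $K$-submodule of $\fp$, hence it is $0$ or $\fp$. So if a non-zero $\Phi$ preserves $E(W)$, then $W$ is an ideal. Also $h^0(E(\fp))=0$. Thus, when $\fp\neq0$, the space $\M^\circ$ is the complement of the zero section in a vector bundle of rank $(g-1)\dim\fp$ over $\B^\circ$. When $\fp=0$ it equals $\B^\circ$. In both cases $\M^\circ\to\B$ is highly connected.

For any semistable $E$ the bundle $E(\fp)$ is semistable of degree zero, so $h^0(E(\fp)\otimes\Omega)\leq g\dim\fp$. Hence the pairs whose bundle is semistable but not in $\B^\circ$ have codimension at least $g-C$ in $\M$. Together with Lemma \ref{lem:codim}, this shows that $\M^\circ\subset\M$ is highly connected. So $\M\to\B$ is highly connected, and by (\ref{NAH}) so is $X^\circ/L\to\Map(\Sigma,BL)_c$.

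The projection $X^\circ\to X^\circ/L$ is a principal $L$-bundle. Taking homotopy fibers over $BL$, we see that $X^\circ\to\Map_*(\Sigma,BL)_c$ is highly connected. Lemma \ref{lem:full} completes the proof.
\end{proof}

\subsection{The linearity criterion}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Assume (a). Then $G/R$ has no factor of Hermitian type, so $\delta(g,c)=2g-2$. By Lemma \ref{lem:fiber}, $\A(G/R,\bar c)$ is a product of spaces to which Proposition \ref{prop:simple} applies. Theorem \ref{thm:radical} now gives (b). It is clear that (b) implies (c).

Suppose that (a) fails. Then a Levi subgroup of $\tilde G$ has a simple factor $\tilde L$, whose Lie algebra $\fl$ is not compact, not complex and not in (\ref{list}). Let $L$ be the adjoint group of $\fl$.

If $\fl$ is of Hermitian type, the center of $\tilde L$ has an element of infinite order. A connected linear semisimple group has finite center, so some power $z$ of this element acts trivially on $\fg$ and is central in $\tilde G$. For $G=\tilde G/\langle z\rangle$ all powers of $z$ are admissible. Their Toledo invariants are unbounded, so in every genus the Milnor--Wood inequality contradicts (c).

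If $\fl$ is not of Hermitian type, then by the classification it is split, or $\mathfrak{so}(p,q)$ with $p,q\geq3$, or the quaternionic form of $E_6$, $E_7$ or $E_8$. For each of these, \cite[Theorems A and C]{BCGGO} provide a homomorphism $\iota\colon\SL_2(\R)\to L$ with the following property. Its composite $\rho$ with a Fuchsian representation cannot be deformed to a representation in a compact subgroup. The obstruction class of $\rho$ is divisible by $g-1$ in the finite group $\pi_1(L)$. So for infinitely many $g$ it vanishes, and $\rho$ lifts to $\tilde L\subset\tilde G$. Projecting back to $L$ shows that the lift is not in the component of the trivial representation. Hence (c) fails for $G=\tilde G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:linear} we may compute the homotopy groups in $\Map_*(\Sigma,BG)_c$. This space fibers over $G^{2g}$, with fiber a component of the loop space of $G$. The product of commutators is constant on the wedge of the $2g$ coordinate axes, so the fibration has a section there. Thus its homotopy sequence splits, which gives the formula.

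The admissible classes for $K$ are the elements of finite order in $\pi_1(K)=\pi_1(G)$. For each of them, both $\Hom(\pi,K)_c$ and $\Hom(\pi,G)_c$ have $(2g-C)$-connected maps to $\Map_*(\Sigma,BG)_c$. For large $g$, each admissible class of infinite order gives a component of $\Hom(\pi,G)$ that does not meet $\Hom(\pi,K)$, and so do its non-zero multiples.
\end{proof}

\section{Some explicit examples}

\subsection{Sharpness of the ranges}

\begin{example}\label{ex:Heis}
Let $G$ be the reduced Heisenberg group of dimension 3, and let $c\in\pi_1(G)=\Z$ be non-zero. Up to a Euclidean factor, $\mu^{-1}(c)$ is the quadric $\sum_{i=1}^g\det(a_i,b_i)=c$, where $a_i,b_i\in\R^2$. The quadratic form has signature $(2g,2g)$, so $\A(G,c)\simeq S^{2g-1}$.
\end{example}

\begin{example}\label{ex:Jacobi}
Let $G$ be the semidirect product of the previous group with $\SL_2(\R)$. All classes $(c_1,c_2)\in\pi_1(S^1)\times\pi_1(\SL_2(\R))$ are admissible. Take $c_2$ with Toledo invariant $g-1$, so that $\Hom(\pi,\SL_2(\R))_{c_2}$ is the non-empty space of Fuchsian representations. For a lift of one of them to $G$, the class $c_1$ is a fixed multiple of a value of the cup product form on $H^1(\pi;\R^2)$. This form is definite by Meyer's formula. Hence $\Hom(\pi,G)_{(c_1,c_2)}$ is empty for all $c_1$ of one sign, in every genus.
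\end{example}

\subsection{Nilpotent groups in small genus}

Here we allow any $g\geq1$. For $g=1$, the space $\Hom(\pi,G)$ consists of commuting pairs.

\begin{remark}
Let $G$ be connected and nilpotent, with $d=\dim[\fg,\fg]$. Suppose that every non-zero form $\xi([\,\cdot\,,\cdot\,])$ on $\gr\fg$ has rank at least $2r$. At the identity of $(\gr\tilde G)^{2g}$ the Hessians are multiples of $\sum_i\xi([a_i,b_i])$, so they have at least $2rg$ negative eigenvalues. The proof of Proposition \ref{prop:dilation}, with $Q$ trivial, then shows that $\A(G,c)$ is $(2rg-d-2)$-connected for every admissible $c$. For commuting pairs, this extends to every nilpotency class the high connectivity of the Stiefel factors found in \cite{AV}.
\end{remark}

Without such a hypothesis, anything can happen in a fixed genus.

\begin{proposition}\label{prop:universal}
Let $g\geq1$, and let $X$ be a non-empty real algebraic set. There is a connected 2-step nilpotent Lie group $G$, with $\pi_1(G)$ infinite cyclic and generated by a class $c$, such that for some $N$
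\[\Hom(\pi,G)_c\cong X\times\Sp(2g,\R)\times(S^1)^{2g}\times\R^N\,.\]
\end{proposition}
\begin{proof}
By adding variables, we may assume that $X\subset\R^m$ is defined by equations of degree at most two. Let $U=\R^m\oplus\R^m$ and $V=\R^{2g}\oplus U$. Consider the bivectors in $\Lambda^2V$ whose component in $\Lambda^2\R^{2g}$ is $\sum e_{2i-1}\wedge e_{2i}$. Each of them has a unique expression
\[\sum_{i=1}^g\bigl(e_{2i-1}\wedge e_{2i}+e_{2i-1}\wedge u_{2i}+u_{2i-1}\wedge e_{2i}\bigr)+w\,,\qquad u_l\in U,\quad w\in\Lambda^2U\,.\]
It has rank $2g$ exactly when $w=\sum u_{2i-1}\wedge u_{2i}$, and in that case it equals $\sum(e_{2i-1}+u_{2i-1})\wedge(e_{2i}+u_{2i})$.

Let $S$ be the affine space of those bivectors that satisfy two further conditions. First, $u_1=(x,0)$ and $u_2=(0,x)$ for some $x\in\R^m$, and the other $u_l$ vanish. Second, the equations of $X$ hold after each monomial $x_ix_j$ is replaced by $w_{i,m+j}$. The elements of rank at most $2g$ in $S$ then form a copy of $X$.

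Let $W$ be the direction of $S$, and let $c\neq0$ be the image of $S$ in $\Lambda^2V/W$. Put $\fg=V\oplus(\Lambda^2V/W)$, with bracket given by the wedge product, and $G=\tilde G/\Z c$. The equation $\mu=c$ says that the $V$-components satisfy $\sum a_i\wedge b_i\in S$. The central components are free, and they contribute $(S^1)^{2g}\times\R^N$. The ways of writing a bivector of rank $2g$ as $\sum a_i\wedge b_i$ form a free orbit of $\Sp(2g,\R)$. The vectors $e_l+u_l$ give a continuous choice of a point in this orbit, and the proposition follows.
\end{proof}

\end{document}
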